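\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\TF}{{\rm TF}}
\begin{document}

\title{Dirac sea effects in Hosotani mechanism and\\
the existence of vacuum gauge balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vacuum gauge ball was found numerically in a Thomas--Fermi approximation. We prove that, at weak coupling, it exists as an absolute minimum of the one-fermion-loop energy of the Wilson line, with the exact Dirac levels and the Dirac sea of all Kaluza--Klein modes included. The Thomas--Fermi mass per fermion is correct up to an error that vanishes with the coupling, uniformly in the particle number $N$. In $M_3\times S^1$ we find an exact binding threshold that the approximation misses, $N>N_f\|Q\|^2/3\pi\simeq1.24N_f$ up to exponentially small cutoff terms, where $Q$ is the Townes soliton. In $M_4\times S^1$ the threshold grows as $g^{-3}$.
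\end{abstract}
\maketitle

\section{Introduction}

In Hosotani mechanism \cite{Hos}, quantum effects fix the Wilson line around a compact dimension. A degenerate fermion gas can move it to a different value \cite{Shi,LH}. Cho and Shiraishi \cite{CS} used this to build a non-topological soliton, the vacuum gauge ball, in $M_3\times S^1$ and $M_4\times S^1$. They inserted the thermodynamic potential of a constant Wilson line into the field equation, which is a Thomas--Fermi (TF) approximation, and solved the radial equation numerically. They left open the quantum correction to the energy, on which stability depends, and the reason why small balls behave differently in the two space-times.

Fermionic solitons \cite{FL} have since been studied further in the TF approximation. Xie \cite{Xie} gave a shooting argument for their existence with a general potential, and gravity was included in Ref.~\cite{DG}. The Dirac sea is harder to treat. It can be handled exactly in $1+1$ dimensions \cite{DHN}. In $3+1$ dimensions, numerical work shows that it can weaken or remove the binding \cite{BN,FGJW}.

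Two rigorous works are closest to ours. Le Treust \cite{LT} proved the existence of ground states of the Friedberg--Lee model at large coupling, without the sea and with all fermions in one level. Lampart and Lewin \cite{LL} derived the local form of the sea energy for a prescribed smooth, slowly varying mass that stays away from zero, and discussed small-amplitude critical points in a non-relativistic limit. (See Ref.~\cite{GLS} for prescribed magnetic fields.) These results do not cover the vacuum gauge ball. Its potential comes entirely from the sea, its fermions can be massless in the interior, and the minimization runs over all profiles of finite energy.

In this paper we solve that minimization problem at weak coupling. Let $d=2,3$ be the number of non-compact space dimensions, $L$ the circumference, $g$ the gauge coupling and $N_f$ the number of flavors of each charge. Let $\tau L^2$, with $0<\tau\le1$, be a proper-time cutoff. For particle number $N$ we put
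\begin{equation}
\lambda=g^2N_fL^{2-d},\qquad n=N/N_f,\qquad \nu=\lambda^{d/2}n,
\end{equation}
\begin{equation}
\ell=1+\int_\tau^1t^{-d/2}dt,\qquad \epsilon=\lambda^{1/9}+\lambda\ell .
\end{equation}
Smallness of $\lambda\ell$ means that the theory is weakly coupled up to the cutoff. In units of $1/L$, let $m(n)$ be the lowest one-loop energy per fermion and $h(\nu)$ its TF counterpart. A free fermion has mass $\pi$, so binding means $m(n)<\pi$. Throughout, $c$ and $C$ are positive constants independent of $\lambda$, $\tau$, $n$ and the field. For sufficiently small $\epsilon$ we prove the following.

\begin{itemize}
\item[(A)] For every $n>0$, $|m(n)-h(\nu)|\le C\epsilon$.

\item[(B)] In $M_3\times S^1$, $h(\nu)<\pi$ for all $\nu>0$, but $m(n)<\pi$ if and only if
\begin{equation}
n>n_c=\frac{a\|Q\|^2}{2\pi},\qquad a=\frac23+O(\tau^{-1}e^{-1/4\tau}).
\label{nc}
\end{equation}
Here $a$ is the curvature of the one-loop potential at its minimum, and $Q$ is the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ in the plane. The number $n_c$ does not depend on $g$.

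\item[(C)] In $M_4\times S^1$, the TF theory has a threshold $\nu_c\in[c,C]$. The one-loop theory binds if and only if $n>n_c$, where $\lambda^{3/2}n_c=\nu_c+O(\epsilon)$.

\item[(D)] For every even $N>N_fn_c$, the lowest energy is that of a finite, non-empty set of balls, possibly with free fermions. Each ball is an absolute minimizer and is strictly stable against fission into neutral parts. The ground state is a single ball if $\nu$ lies in a given interval $[\nu_1,\nu_2]\subset(0,\infty)$ and $\epsilon\le\epsilon_0(\nu_1,\nu_2)$. In $M_3\times S^1$ it is also a single ball for $n_c<n\le4$.
\end{itemize}
No spherical symmetry is assumed.

Section II defines the energy, estimates its sea and valence parts, and proves (A). Section III constructs the balls and treats the two space-times in turn. Section IV discusses the results and their limits.

\section{One-loop energy of an inhomogeneous Wilson line}

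We take $N_f$ massless four-component fermions of charge $g$ and $N_f$ of charge $-g$, periodic on $S^1$. This realizes the neutrality assumed in Ref.~\cite{CS} and reproduces its normalization. We set $L=1$ and consider static backgrounds
\begin{equation}
gA_y=\pi-u(x),\qquad u\in H^1(\mathbb R^d,\mathbb R).
\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm, $D=\|\nabla u\|$, and $[u]$ for the distance from $u$ to $2\pi\mathbb Z$.

The Dirac Hamiltonian is $H_u=\bigoplus_kH_{u,k}$ with $k\in\pi(2\mathbb Z+1)$, where
\begin{equation}
H_{u,k}=-i\alpha\cdot\nabla+\beta(k-u),\qquad
H_{u,k}^2=-\Delta+(k-u)^2+\Gamma\cdot\nabla u .
\label{square}
\end{equation}
The Hermitian matrices $\Gamma_j=i\alpha_j\beta$ anticommute with $\beta$, and $(\Gamma\cdot\nabla u)^2=|\nabla u|^2$. The Hamiltonian of the opposite charge is obtained by $k\to-k$ and conjugation with $\gamma_5$. We fill both charges alike, so $N$ is even and the electric charge density vanishes. In the estimates, $n$ may be any non-negative number.

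The Kato--Seiler--Simon inequality \cite{Sim1} bounds the fourth Schatten norm of $f_1(x)f_2(-i\nabla)$ by $C\|f_1\|_4\|f_2\|_4$. For real $y$ it shows that $u(H_{0,k}-iy)^{-1}$ is compact, with
\begin{equation}
\|u(H_{0,k}-iy)^{-1}\|_{\rm op}\le C\|u\|_4(k^2+y^2)^{(d-4)/8}.
\label{KSS}
\end{equation}
Hence $H_u$ is self-adjoint and $|H_u|$ has essential spectrum $[\pi,\infty)$. The spectrum of $H_u$ is symmetric about zero, and Kramers degeneracy makes all multiplicities even.

Let $e_1\le e_2\le\dots\le\pi$ be the min-max values of $|H_u|$, and let $\mathcal N_\mu(u)$ be the number of them below $\mu$. Each $e_j$ holds $N_f$ fermions. The energy divided by $N_f$ is
\begin{equation}
E_n(u)=G+S(u)+\Sigma_n(u),\qquad G=\frac{D^2}{2\lambda},\qquad n\,m(n)=\inf_uE_n(u).
\end{equation}
Here $G$ is the Maxwell energy. The sea and valence parts are
\begin{eqnarray}
S(u)&=&\frac1{2\sqrt\pi}\int_\tau^\infty\frac{dt}{t^{3/2}}K_t(u),\qquad
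K_t(u)=\Tr\big(e^{-tH_u^2}-e^{-tH_0^2}\big),\\
\Sigma_n(u)&=&\int_0^ne_{\lceil s\rceil}ds=\int_0^\pi\big(n-\mathcal N_\mu(u)\big)_+d\mu .
\label{val}
\end{eqnarray}
Thus $S$ is $-\Tr(|H_u|-|H_0|)$ with the usual gauge-invariant proper-time cutoff \cite{ARW}. Taking $u=0$ gives $m\le\pi$. Since $E_n(u)-\pi n$ is continuous and non-increasing in $n$, binding occurs exactly for $n$ above some $n_c\in[0,\infty]$.

To state the TF approximation, put $p_t=4(4\pi t)^{-d/2}$, $\theta_t(u)=\sum_ke^{-t(k-u)^2}$, and
\begin{eqnarray}
V(u)&=&\frac1{2\sqrt\pi}\int_\tau^\infty\frac{dt}{t^{3/2}}\,p_t\,[\theta_t(u)-\theta_t(0)],\qquad a=V''(0),\\
\rho_\mu(u)&=&\frac4{(2\pi)^d}\sum_k{\rm vol}\big\{p:\sqrt{p^2+(k-u)^2}<\mu\big\}.
\end{eqnarray}
Then
\begin{equation}
E_n^\TF=G+\int V(u)+\Sigma_n^\TF,\qquad
\Sigma_n^\TF(u)=\int_0^\pi\Big(n-\int\rho_\mu(u)\,dx\Big)_+d\mu .
\end{equation}
For $\tau\to0$ this is the energy of Ref.~\cite{CS}. Rescaling $x$ by $\lambda^{1/2}$ shows that its infimum has the form $n\,h(\nu)$, which defines $h$. The variable $\tilde N$ of Ref.~\cite{CS} equals $\nu$ for $d=2$ and $\nu/(\sqrt6\,\pi)$ for $d=3$. The dilation identity
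\begin{equation}
E^\TF_{s^dn}\big(u(\cdot/s)\big)=s^d\big[E_n^\TF(u)-(1-s^{-2})G\big]
\label{dil}
\end{equation}
shows that $h$ is non-increasing.

\subsection{Estimate of the sea part}

We first extend $K_t$ from $C_c^\infty$ to $H^1$. Let
\begin{equation}
W_k=-2ku+u^2+\Gamma\cdot\nabla u,\qquad X_k(r)=W_ke^{-rH_{0,k}^2}.
\end{equation}
Apply Duhamel's formula twice. The first-order terms linear in $u$ cancel between $k$ and $-k$, and we obtain
\begin{equation}
K_t(u)=-tp_t\theta_t(0)\|u\|^2+\sum_k\int_{\substack{r,r'>0\\ r+r'<t}}
\Tr\big[X_k(r)^\dagger e^{-(t-r-r')H_{u,k}^2}X_k(r')\big]dr\,dr'.
\label{Duh}
\end{equation}
The Hilbert--Schmidt norm of $X_k(r)$ is at most $Cr^{-d/4}e^{-rk^2}\|W_k\|$. By (\ref{KSS}), $H_{u,k}^2\ge k^2/4$ for $|k|\ge k_0$, with $k_0$ uniform on bounded sets of $H^1$. The integrand is therefore bounded by
\begin{equation}
C\|W_k\|^2(rr')^{-d/4}e^{-r-r'}\times
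\begin{cases}1,&|k|<k_0,\\ e^{-tk^2/4},&|k|\ge k_0.\end{cases}
\label{dom}
\end{equation}
By dominated convergence, (\ref{Duh}) extends $S$ continuously to $H^1$. If $|u|\le\pi$ we may take $k_0=3\pi$, so that
\begin{equation}
|K_t(u)|\le C(\|u\|^2+D^2)\qquad(t\ge1,\ |u|\le\pi).
\label{tail}
\end{equation}

Next we collect properties of $\theta_t$. Poisson summation and Jacobi's triple product give
\begin{equation}
\theta_t(u)=\frac1{\sqrt{4\pi t}}\sum_{l\in\mathbb Z}(-1)^le^{-l^2/4t}\cos lu
=\theta_t(0)\prod_{j\ge1}\big[1+c_j(t)(1-\cos u)\big],
\label{Poi}
\end{equation}
with $c_j(t)>0$. So $\theta_t$ is increasing and convex as a function of $1-\cos u$, and
\begin{equation}
0\le\theta_t''(0)(1-\cos u)\le\theta_t(u)-\theta_t(0)\le\tfrac12\theta_t(\pi)(1-\cos u).
\label{Jac}
\end{equation}
It follows that $a\ge c$ and $a(1-\cos u)\le V\le V|_{\tau=0}$. Integrating the series in (\ref{Poi}) gives $|V''|\le C$. For $d=2$ it gives
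\begin{equation}
a=\frac8{\pi^2}\sum_{l\ge1}\frac{(-1)^{l+1}}{l^2}
\Big[1-\Big(1+\frac{l^2}{4\tau}\Big)e^{-l^2/4\tau}\Big]\le\frac23 ,
\end{equation}
in agreement with (\ref{nc}). The defining sum of $\theta_t$ gives
\begin{equation}
t\theta_t+|\theta_t''|\le Ct(1+t^{-1/2}),\qquad
t\theta_t(0)+t\theta_t''(0)\le Ce^{-t}\quad(t\ge1).
\label{thb}
\end{equation}

{\it Lower bound.} Let $u\in C_c^\infty$. If the term $\Gamma\cdot\nabla u$ in (\ref{square}) is multiplied by a real parameter, the heat trace is convex in that parameter. It is also even, by conjugation with $\beta$. Dropping the term therefore does not increase $K_t$.

Let $\omega$ be a Brownian loop of duration $t$ with generator $\Delta$. A bar denotes the time average along $x+\omega$, and $\sigma^2=\overline{(u-\bar u)^2}$. Since $\overline{(k-u)^2}=(k-\bar u)^2+\sigma^2$, the Feynman--Kac formula \cite{Sim2} gives
\begin{equation}
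K_t(u)\ge p_t\int dx\,\mathbb E\big[\theta_t(\bar u)e^{-t\sigma^2}-\theta_t(0)\big].
\end{equation}
Each component of $\omega_s-\omega_{s'}$ has variance $2|s-s'|(1-|s-s'|/t)$. Hence
\begin{equation}
\int dx\,\mathbb E\sigma^2\le\frac1{2t^2}\int_0^t\!\!\int_0^t
\mathbb E\|(\omega_s-\omega_{s'})\cdot\nabla u\|^2ds\,ds'=\frac t6D^2 .
\end{equation}
For any smooth $f$ with $0\le f\le\theta_t$, Taylor's formula about $\bar u$ gives
\begin{equation}
\theta_t(\bar u)e^{-t\sigma^2}\ge\overline{f(u)}-\big(t\|f\|_\infty+\tfrac12\|f''\|_\infty\big)\sigma^2 .
\end{equation}
Fix $T\ge1$. Choose $f=\theta_t$ for $t\le T$, and $f=\theta_t(0)+\theta_t''(0)(1-\cos u)$ for $t>T$. In both cases the $x$ integral of $\overline{f(u)}-\theta_t(0)$ equals $\int[f(u)-f(0)]$. By (\ref{thb}), the terms with $\sigma^2$ cost at most $C(\ell+T^{1/2})D^2$ in $S$. Using (\ref{Jac}), we conclude that
\begin{equation}
S(u)\ge\int V(u)-CT^{-3/2}\int(1-\cos u)-C(\ell+T^{1/2})D^2 .
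\label{Slow}
\end{equation}
With $T=1$, the same argument and the lower bound in (\ref{Jac}) give $S\ge a\int(1-\cos u)-C\ell D^2$. Thus, for small $\epsilon$,
\begin{equation}
E_0(u)\ge\frac{D^2}{4\lambda}+a\int(1-\cos u).
\label{coer}
\end{equation}
By continuity, (\ref{Slow}) and (\ref{coer}) hold on all of $H^1$.

{\it Upper bound.} For $u\in C_c^\infty$ the full Feynman--Kac formula contains the ordered exponential of $-\int\Gamma\cdot\nabla u$. Odd products of the $\Gamma_j$ are traceless, so its trace is at most $4\cosh(t\overline{|\nabla u|})$. Jensen's inequality, applied to each $\exp[-t\,\overline{((k-u)^2\pm|\nabla u|)}]$, yields
\begin{equation}
K_t(u)\le p_t\int\big[\theta_t(u)\cosh(t|\nabla u|)-\theta_t(0)\big].
\label{GT}
\end{equation}
If $|u|\le1$, then $\theta_t(u)\le C(1+t^{-1/2})e^{-2t}$. Using (\ref{GT}) for all $t$, we find
\begin{equation}
S(u)\le\int V(u)+C\ell D^2\qquad(|u|\le1,\ |\nabla u|\le1).
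\label{Sup1}
\end{equation}
If $|u|\le\pi$ and $|\nabla u|\le C/T$, we use (\ref{GT}) for $t\le T$ and (\ref{tail}) for $t>T$. This gives
\begin{equation}
S(u)\le\int V(u)+CT^{-1/2}\|u\|^2+C(\ell+T^{1/2})D^2 .
\label{Sup2}
\end{equation}

\subsection{Estimate of the valence part}

We show that for all $u\in H^1$, $0<\delta\le1$ and $0\le\mu\le\pi$,
\begin{equation}
\int\rho_{\mu-\delta}(u)-C\delta^{-8}D^2\le\mathcal N_\mu(u)\le\int\rho_{\mu+\delta}(u)+C\delta^{-8}D^2 .
\label{Weyl}
\end{equation}
The idea of controlling the semiclassical error by the field energy alone is familiar from self-generated magnetic fields \cite{EFS}.

We use two standard inequalities for $-\Delta-U$ on $\mathbb R^3$, with $U\ge0$ \cite{LS}. The number of negative eigenvalues is at most $C\int U^{3/2}$ (Cwikel--Lieb--Rozenblum, CLR). The sum of their moduli is at most $C\int U^{5/2}$ (Lieb--Thirring). The CLR bound also holds for $-\Delta+1-U$ on a unit cube with Neumann conditions. For $d=3$ this follows by an $H^1$ extension, and for $d=2$ by adding a dummy coordinate. We also use
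\begin{equation}
\rho_\mu(u)\le\rho_{\mu+\eta}(u')+C\eta^{-2}(u-u')^2\qquad(\mu\le2\pi,\ \eta>0),
\label{Cheb}
\end{equation}
which follows from the triangle inequality if $|u-u'|\le\eta$, and from $\rho_\mu\le C$ otherwise.

Let $\eta$ be a small constant multiple of $\delta$. Divide $\mathbb R^d$ into cubes $B$ of side $r=\lceil1/\eta\rceil$, and put $D_B^2=\int_B|\nabla u|^2$. Call $B$ good if $D_B^2\le\eta^5$, and bad otherwise. We apply Dirichlet--Neumann bracketing to the quadratic form $q$ of the last expression in (\ref{square}).

A bad cube has $|B|\le C\eta^{-8}D_B^2$. Divide it into unit cubes and apply the CLR bound with $U_k=(\pi^2+1+|\nabla u|-(k-u)^2)_+$. Since $\sum_kU_k^{3/2}\le C(1+|\nabla u|^2)$, its Neumann count below $\pi^2$ is at most $C\eta^{-8}D_B^2$. The same bound holds for $\int_B\rho_{\mu-\delta}$. So bad cubes contribute only to the error terms.

On a good cube let $u_B$ be the mean of $u$, and let $q_B$ be the form of $-\Delta+(k-u_B)^2$. The Poincar\'e--Sobolev inequality gives
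\begin{equation}
\|u-u_B\|_{L^4(B)}\le Cr^{1-d/4}D_B\le C\eta^2 .
\end{equation}
Also $\|f\|_{L^4(B)}\le C\|f\|_{H^1(B)}$, uniformly in $r$. H\"older's inequality then gives
\begin{equation}
|q[f]-q_B[f]|\le C\eta^2\big(q_B[f]+\|f\|^2\big).
\end{equation}
Replacing $q$ by $q_B$ therefore costs a shift of $\mu$ by at most $C\eta$. The momenta of $q_B$ lie on a lattice of spacing $\pi/r$. Attaching a lattice cell to each, we see that the Dirichlet and Neumann counts lie between $|B|\rho_{\mu-C\eta}(u_B)$ and $|B|\rho_{\mu+C\eta}(u_B)$. Finally, (\ref{Cheb}) and Poincar\'e's inequality replace $u_B$ by $u(x)$, with a further shift $\eta$ and an error $C\eta^{-4}D_B^2$. Summing over the cubes proves (\ref{Weyl}).

Inserting (\ref{Weyl}) into (\ref{val}) and shifting $\mu$, we obtain
\begin{equation}
|\Sigma_n(u)-\Sigma_n^\TF(u)|\le\delta n+C\delta^{-8}D^2 .
\label{Sig}
\end{equation}
In the same way, (\ref{Cheb}) gives
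\begin{equation}
|\Sigma_n^\TF(u)-\Sigma_n^\TF(u')|\le\delta n+C\delta^{-2}\|u-u'\|^2 .
\label{Sigc}
\end{equation}

\subsection{Sum of the two parts}

Set $\delta=\lambda^{1/9}$ and $T=\delta^{-2}$. If $E_n(u)\le\pi n$, then (\ref{coer}) gives $D^2\le C\lambda n$ and $\int(1-\cos u)\le Cn$. By (\ref{Slow}) and (\ref{Sig}),
\begin{equation}
E_n^\TF(u)\le E_n(u)+C\epsilon n\qquad\mbox{whenever }E_n(u)\le\pi n .
\label{comp}
\end{equation}
Hence $h\le m+C\epsilon$.

Conversely, choose $u$ with $E_n^\TF(u)\le n(h+\epsilon)$. The TF energy is unchanged by $u\to[u]$, and it is continuous on $H^1$ by (\ref{Sigc}). We may thus assume that $0\le u\le\pi$ and that $u$ has compact support. Then $D^2\le C\lambda n$ and $\|u\|^2\le Cn$.

Let $u'$ be the mollification of $u$ on the length scale $T$. It satisfies $|\nabla u'|\le C/T$, $\|\nabla u'\|\le D$ and $\|u-u'\|\le CTD$. The change in $\int V$ is at most $C\|u\|TD\le C\delta n$. Now (\ref{Sup2}), (\ref{Sig}) and (\ref{Sigc}) give $E_n(u')\le E_n^\TF(u)+C\epsilon n$. This proves (A).

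\section{Construction of a vacuum gauge ball at one loop}

We use concentration-compactness \cite{Lio}, as was done without the sea in Ref.~\cite{LT}. The additional step is to show that the non-local sea energy splits between separated lumps.

{\it Boundedness.} A bound on $E_0(u)$ bounds $u$ in $H^1$. Indeed, (\ref{coer}) bounds $D$ and $\int_{|u|<\pi}u^2$, and hence the $L^1$ norm of $\nabla\min(u^2,\pi^2)$. The Sobolev inequality then bounds the measure of $\{|u|\ge\pi\}$. Poincar\'e's inequality for functions supported on a set of finite measure bounds $\|(|u|-\pi)_+\|$.

{\it Splitting.} Let $N$ be even and let $v_j\rightharpoonup0$ in $H^1$. We claim that
\begin{equation}
E_n(u+v_j)=\min_{n'}\big[E_{n'}(u)+E_{n-n'}(v_j)\big]+o(1),
\label{split}
\end{equation}
where $N'=N_fn'$ runs over the even integers in $[0,N]$.

Write $R_w=(H_w-z)^{-1}$ for non-real $z$. By (\ref{KSS}), the operators $R_{u+v_j}v_j$ and $R_{v_j}^\dagger v_j$ are uniformly bounded. They tend strongly to zero, because $v_j\to0$ in $L^2_{\rm loc}$. In particular $R_{u+v_j}\to R_u$ strongly. Since $uR_0$ is compact,
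\begin{equation}
R_{u+v_j}-R_{v_j}=R_{u+v_j}(\beta uR_0)(1+\beta v_jR_{v_j})\longrightarrow R_u-R_0
\end{equation}
in norm. The functions $(\,\cdot-z)^{-1}$ span a dense subspace of $C_0(\mathbb R)$. So for every $f\in C_0(\mathbb R)$,
\begin{equation}
f(H_{u+v_j})-f(H_{v_j})\longrightarrow f(H_u)-f(H_0)
\label{fsplit}
\end{equation}
in norm, and the limit is compact.

Now consider (\ref{Duh}) for $u+v_j$. We have $W_k(u+v_j)=W_k(u)+W_k(v_j)+2uv_j$ and $\|uv_j\|\to0$. Up to a term that vanishes in Hilbert--Schmidt norm, $X_k$ is thus a sum $X+X_j$ of the contributions of $u$ and $v_j$. Because $W_k(v_j)\rightharpoonup0$ in $L^2$, $X_j$ tends weakly to zero among Hilbert--Schmidt operators, and $X_j^\dagger\to0$ strongly.

The heat operator of $u+v_j$ converges strongly to that of $u$. So the term with two factors $X$ tends to the integrand for $u$, and the mixed terms tend to zero. In the term with two factors $X_j$, (\ref{fsplit}) replaces the heat operator by that of $v_j$ plus a fixed compact operator. The contribution of the compact operator tends to zero, by finite-rank approximation. Dominated convergence with (\ref{dom}) gives $S(u+v_j)=S(u)+S(v_j)+o(1)$. The Maxwell term splits by weak convergence.

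For the valence part we write
\begin{equation}
\Sigma_n(w)=\sup_{0\le\mu<\pi}\big[\mu n-\Tr(\mu-|H_w|)_+\big].
\end{equation}
Restricting to $\mu\le\pi-2\delta$ changes this by at most $2\delta n$. In that range, (\ref{Weyl}) bounds the ranks uniformly in $j$, since $\rho_{\pi-\delta}(w)=0$ for $|w|\le\delta$. By (\ref{fsplit}) the traces are asymptotically additive, and the convergence is uniform because they are uniformly Lipschitz in $\mu$. Letting $\delta\to0$, we find that $\Sigma_n(u+v_j)$ is, up to $o(1)$, the cost of filling the union of the spectra of $u$ and $v_j$. The levels come in pairs that hold $2N_f$ fermions, so the optimal $N'$ can be chosen even. This proves (\ref{split}).

{\it Existence.} Taking for $v_j$ distant translates of a fixed profile, we get
\begin{equation}
n\,m(n)\le n'm(n')+(n-n')\,m(n-n').
\label{sub}
\end{equation}
Call an even $N$ {\it stable} if $m(n)<\pi$ and (\ref{sub}) is strict for all even $N'$ with $0<N'<N$.

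Let $N$ be stable and let $u_j$ be a minimizing sequence. If $\|u_j\|_4\to0$, then $e_1\to\pi$ by (\ref{KSS}), which contradicts $m(n)<\pi$. A bounded sequence in $H^1$ that does not tend to zero in $L^4$ has, after translations, a subsequence with a weak limit $u\ne0$ \cite{Lio}. By (\ref{split}), for some $n'$,
\begin{equation}
n\,m(n)\ge E_{n'}(u)+\inf E_{n-n'} .
\end{equation}
The case $n'=0$ is excluded by $E_0(u)>0$, and $0<n'<n$ is excluded by stability. So $n'=n$ and $u$ is an absolute minimizer. This is the one-loop vacuum gauge ball.

If $N$ is bound but not stable, equality holds in (\ref{sub}) for some $N'$. Repeated splitting ends with stable parts and unbound parts, and at least one part is stable. This proves the first two sentences of (D).

{\it A single ball.} Let $J=[\nu_1/2,\nu_2]$. In the subsections below we show that there is a number $\gamma>0$, depending only on $J$, such that for small $\epsilon$
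\begin{equation}
G\ge\gamma n\quad\mbox{if}\quad\nu\in J,\quad E_n(u)<\pi n,\quad E_n(u)\le n\,(m(n)+\epsilon).
\label{Gb}
\end{equation}
We now deduce from (\ref{Gb}) that the Fermi level lies below the mean energy per fermion.

Take such a $u$. By (A) and (\ref{comp}), $E_n^\TF(u)\le n(h+C\epsilon)$. Put $\eta=\epsilon^{1/2}$ and
\begin{equation}
\bar\mu=\sup\Big\{\mu\le\pi:\int\rho_\mu(u)<(1-\eta)n\Big\}.
\end{equation}
Then $\Sigma_n^\TF-\Sigma_{(1-\eta)n}^\TF\ge\eta n\bar\mu$. Apply (\ref{dil}) at particle number $(1-\eta)n$, with $s^{-d}=1-\eta$. Since $1-s^{-2}\ge2\eta/3$,
\begin{equation}
(1-\eta)h\le h+C\epsilon-\eta\bar\mu-\tfrac23\eta\gamma,
\qquad\mbox{so}\qquad\bar\mu\le h-\tfrac23\gamma+C\eta .
\end{equation}
In particular $\bar\mu<\pi$ for small $\epsilon$. We have $\rho_{s\mu}\ge s^d\rho_\mu$ for $s\ge1$, so $\int\rho_{(1+2\eta)\bar\mu}(u)\ge(1+2\eta)n$. By (\ref{Weyl}) with $\delta=\lambda^{1/9}$, and by (A), at least $(1+\eta)n$ exact levels lie below $m(n)-\gamma/2$.

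Filling these levels along a minimizing sequence gives
\begin{equation}
m(n'')\le m(n)-\frac\gamma2\Big(1-\frac n{n''}\Big)\le m(n)-\frac\gamma4\ln\frac{n''}n
\label{mono}
\end{equation}
for $n\le n''\le(1+\eta)n$. By iteration, the logarithmic bound holds whenever $n_c<n\le n''$ and both scaled particle numbers lie in $J$.

Now let $n>n_c$, $\nu\in[\nu_1,\nu_2]$ and $0<n'<n$. We claim that $m(n')>m(n)$. This is clear if $n'\le n_c$. It follows from (\ref{mono}) if $n'>n_c$ and $n'\ge n/2$. If $n_c<n'<n/2$, then (A) and the monotonicity of $h$ give
\begin{equation}
m(n')\ge m(n/2)-C\epsilon\ge m(n)+\tfrac14\gamma\ln2-C\epsilon>m(n).
\end{equation}
Thus (\ref{sub}) is strict, and $N$ is stable.

\subsection{$M_3\times S^1$ space-time}

{\it The TF theory has no threshold.} For $0\le u\le\pi$ we have
\begin{equation}
V(u)\le\frac{u^2}3-\frac{u^4}{6\pi^2},\qquad
\int_0^\pi\rho_\mu(u)\,d\mu=u^2-\frac{2u^3}{3\pi}.
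\end{equation}
To evaluate $h$ we may set $\lambda=1$ and $n=\nu$. Take $u=sf$, with a non-zero $f\ge0$ in $C_c^\infty$ and $\|\nabla f\|^2\le\|f\|^2/3$. For small $s$ we have $\int\rho_\pi(u)<\nu$, and so
\begin{equation}
E_\nu^\TF-\pi\nu\le-\tfrac12s^2\|f\|^2+O(s^3)<0 .
\end{equation}
Hence $h(\nu)<\pi$ for all $\nu>0$, with a gap that is uniform in $\tau$.

This also gives (\ref{Gb}). The profiles in (\ref{Gb}) obey $E_n^\TF(u)\le(\pi-2\zeta)n$, for some $\zeta>0$ depending only on $J$. On the other hand $\Sigma_n^\TF\ge(\pi-\zeta)n-\pi\int\rho_{\pi-\zeta}(u)$. Therefore
\begin{equation}
\zeta n\le C\zeta^{-4}\int[u]^4\le C\zeta^{-4}\|[u]\|^2D^2\le C\zeta^{-4}nD^2 .
\end{equation}
Thus $G\ge c\zeta^5/\lambda\ge c\zeta^5n/\nu_2$.

The exact threshold rests on Weinstein's sharp inequality \cite{Wei},
\begin{equation}
\|f\|_4^4\le\frac2{\|Q\|^2}\|f\|^2\|\nabla f\|^2,\qquad\|Q\|^2\simeq11.70,
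\label{GN}
\end{equation}
in which equality holds for $f=Q$. In the rest of this subsection, $n_c$ denotes the number in (\ref{nc}).

{\it Binding for $n>n_c$.} It suffices to treat $n\le4$. By the sharpness of (\ref{GN}), there is a real $f\in C_c^\infty$ with $\|f\|=1$ and $\|\nabla f\|^2<(\pi n/a)\|f\|_4^4$. Put $f_s(x)=sf(sx)$ and $u=(n/a)f_s^2$.

Use $f_s\otimes\mathbb C^4$ as a trial space for $H_{u,\pi}^2$. The spin term drops out, since $\int f_s^2\nabla u=0$. Hence
\begin{equation}
2\pi(e_4-\pi)\le e_4^2-\pi^2\le s^2\Big(\|\nabla f\|^2-\frac{2\pi n}a\|f\|_4^4\Big)+O(s^4).
\end{equation}
We have $D^2=O(s^4)$, so (\ref{Sup1}) gives $E_0(u)\le s^2n^2\|f\|_4^4/(2a)+o(s^2)$. As $s\to0$,
\begin{equation}
E_n(u)-\pi n\le\frac{ns^2}{2\pi}\Big(\|\nabla f\|^2-\frac{\pi n}a\|f\|_4^4\Big)+o(s^2)<0 .
\end{equation}
This half of (B) holds at every coupling.

{\it No binding for $n\le n_c$.} We show that all corrections to the leading non-relativistic energy are bounded by $CD^2$, so that the Maxwell term dominates them.

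Suppose for now only that $n\le4$, $u\ne0$ and $E_n(u)\le\pi n$. Put $b=\pi-e_1$. Then $0<E_0(u)\le nb$, and (\ref{coer}) gives $D^2\le C\lambda b$. From $1-\cos u\ge u^2/2-u^4/24$ and (\ref{GN}) we get
\begin{equation}
\frac{D^2}{4\lambda}+\Big(\frac a2-CD^2\Big)\|u\|^2\le nb .
\label{low2}
\end{equation}
In particular $\|u\|^2\le Cb$.

Let $\psi$ be a normalized eigenfunction, $H_{u,k}\psi=(\pi-b)\psi$. Put $\kappa=\|\nabla\psi\|$ and $I=|\langle\psi,\Gamma\cdot\nabla u\,\psi\rangle|$. Since $(k-u)^2\ge\pi^2-2\pi|u|$, (\ref{square}) implies
\begin{equation}
\kappa^2+2\pi b-b^2\le2\pi\int|u||\psi|^2+I .
\label{eig}
\end{equation}
By (\ref{GN}), $I\le CD\kappa$ and
\begin{equation}
\int|u||\psi|^2\le\|u\|_4\|\psi\|_4\le C(\|u\|D\kappa)^{1/2}.
\end{equation}
So $Y=\kappa^2+b$ satisfies $Y\le C(YD)^{1/2}+CDY^{1/2}$. Since $D\le1$, it follows that
\begin{equation}
\kappa^2+b+\|u\|^2\le CD,\qquad\|\psi\|_4\le CD^{1/4},\qquad\|u\psi\|\le CD .
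\label{apr}
\end{equation}
Then $|k|\le\|H_{0,k}\psi\|\le\pi+CD$, so $k=\pm\pi$.

Write $\psi=\psi_++\psi_-$ with $\beta\psi_\pm=\pm({\rm sgn}\,k)\psi_\pm$. The two components of the Dirac equation give
\begin{equation}
\|\nabla\psi_-\|\le b+\|u\psi\|\le CD,\qquad\pi\|\psi_-\|\le\kappa+\|u\psi\|\le CD^{1/2}.
\end{equation}
Hence $\|\psi_-\|_4\le CD^{3/4}$. The matrices $\Gamma_j$ only connect $\psi_+$ with $\psi_-$, so
\begin{equation}
I\le2D\|\psi_+\|_4\|\psi_-\|_4\le CD^2 .
\end{equation}
Applying (\ref{GN}) to $|\psi|$, now with its sharp constant, we find
\begin{equation}
2\pi\int|u||\psi|^2-\kappa^2\le\frac{2\sqrt2\,\pi\|u\|}{\|Q\|}\kappa-\kappa^2\le\frac{2\pi^2\|u\|^2}{\|Q\|^2}.
\end{equation}
With $b^2\le CD^2$, (\ref{eig}) becomes $n_cb\le\frac a2\|u\|^2+CD^2$.

If $n\le n_c$, comparison with (\ref{low2}) gives $D^2/(4\lambda)\le CD^2$. This is impossible for small $\lambda$, and (B) is proved.

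{\it The first shell.} Let $n_c<n'<n\le4$, and take a minimizing sequence for $n'$. By (\ref{apr}), $b\le CD\le C\lambda^{1/2}$, so $e_1>0$. Spectral symmetry and Kramers degeneracy then give $e_1=\dots=e_4$. Therefore
\begin{equation}
\frac{E_n(u)}n=\frac{E_{n'}(u)}{n'}-\Big(\frac1{n'}-\frac1n\Big)E_0(u).
\end{equation}
The energy $E_0(u)$ stays away from zero, because $CD\ge b\ge\pi-E_{n'}(u)/n'$. So $m(n)<m(n')$. Every even $N$ with $n_c<n\le4$ is thus stable.

\subsection{$M_4\times S^1$ space-time}

{\it Minimal field energy of a bound profile.} Put $U_k=(\pi^2+|\nabla u|-(k-u)^2)_+$. Let $U_k^<$ and $U_k^>$ be its restrictions to the sets where $|\nabla u|\le1$ and $|\nabla u|>1$. At each point, at most two of the $U_k^<$ are non-zero, and they are bounded by $2\pi[u]+|\nabla u|$. Hence
\begin{equation}
\sum_k(U_k^<)^{5/2}\le C\big([u]^{5/2}+|\nabla u|^2\big),\qquad
\sum_k(U_k^>)^{3/2}\le C|\nabla u|^2 .
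\end{equation}
We also have
\begin{equation}
H_{u,k}^2-\pi^2\ge\big(-\tfrac12\Delta-U_k^<\big)+\big(-\tfrac12\Delta-U_k^>\big).
\end{equation}
The number of eigenvalues of the left side below $-s$ is at most the corresponding number for the first bracket, plus the number of negative eigenvalues of the second. Integrate over $0<s<\pi^2$, and use the Lieb--Thirring and CLR bounds respectively. The result is
\begin{equation}
\pi n-\Sigma_n(u)\le\frac1\pi\Tr(\pi^2-H_u^2)_+\le C\int[u]^{5/2}+CD^2 .
\end{equation}
The same bound holds for $\pi n-\Sigma_n^\TF(u)$, because $\int_0^\pi\rho_\mu(u)\,d\mu\le C[u]^{5/2}$.

Suppose that $E_n(u)<\pi n$ or $E_n^\TF(u)<\pi n$, and put $Z=\|[u]\|^2+D^2/\lambda>0$. We use (\ref{coer}) in the first case and $V\ge a(1-\cos u)$ in the second. With the Gagliardo--Nirenberg inequality this gives
\begin{equation}
Z\le C\int[u]^{5/2}\le C\|[u]\|^{7/4}D^{3/4}\le CZ^{7/8}D^{3/4}.
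\end{equation}
Thus $D^2/\lambda\le Z\le CD^6$, and therefore
\begin{equation}
G\ge c\lambda^{-3/2}=cn/\nu .
\label{G3}
\end{equation}
This proves (\ref{Gb}) and completes the proof of (D).

{\it The TF threshold.} Let $\nu_c=\inf\{\nu:h(\nu)<\pi\}$. A bound TF profile has $G\le\pi n$, so (\ref{G3}) gives $\nu_c\ge c$.

For an upper bound, set $\lambda=1$ and take $u=\pi$ on a large ball, with a wall of unit width. In the interior,
\begin{equation}
\rho_\mu=\frac{2\mu^3}{3\pi^2},\qquad V(\pi)\le\frac{\mu_*^4}{6\pi^2},\qquad
\mu_*=\Big(\frac{279}4\zeta(5)\Big)^{1/4}<\pi,
\end{equation}
where $\mu_*$ is the degeneracy point found in Ref.~\cite{CS}. Filling the interior up to $\mu_*$ gives an energy per fermion of at most $\frac34\mu_*+\frac14\mu_*+o(1)$ as the radius grows. Hence $\nu_c\le C$.

{\it The one-loop threshold.} Let $\nu>\nu_c$. Apply (\ref{dil}) and (\ref{G3}) to bound TF profiles whose scaled particle number decreases to $\nu_c$. We obtain
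\begin{equation}
h(\nu)\le\pi-c\big[1-(\nu_c/\nu)^{2/3}\big].
\end{equation}
By (A), $m(n)<\pi$ once $\nu\ge\nu_c+C\epsilon$.

Conversely, suppose that $E_n(u)<\pi n$ with $\nu<\nu_c$. Dilate $u$ to any $\nu'\in(\nu,\nu_c)$. Then (\ref{dil}), (\ref{comp}) and (\ref{G3}) give
\begin{equation}
\pi=h(\nu')\le\pi+C\epsilon-c\big[1-(\nu/\nu')^{2/3}\big].
\end{equation}
Letting $\nu'\to\nu_c$, we get $\nu\ge\nu_c-C\epsilon$. This proves (C).

\section{Discussion}

We have shown that the vacuum gauge ball survives the fermionic quantum corrections. At fixed $\tilde N$ above the TF threshold and at sufficiently weak coupling, the one-loop ground state is a single ball. It cannot lower its energy by any deformation of the Wilson line profile or by fission, and its mass agrees with the TF minimum up to a relative error $O(\epsilon)$. The estimates are uniform in the cutoff, which may be sent to infinity as $\lambda\to0$ provided that $\lambda\ell\to0$.

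The results also explain why the relations between mass and particle number in Ref.~\cite{CS} differ for small balls. A shallow well of depth $u$ costs a sea energy density of order $u^2$. It gains a valence energy density of order at most $u^{1+d/2}$.

For $d=3$ the cost dominates at small depth, and binding requires
\begin{equation}
N>\big(\nu_c+O(\epsilon)\big)N_f^{-1/2}(L/g^2)^{3/2}.
\end{equation}
For $d=2$ the powers are equal and the gain is three times the cost, so the TF theory binds at all $\tilde N$. A threshold appears only when the levels are quantized. It lies at $N\simeq1.24N_f$, which is invisible on the scale $\tilde N=g^2N$.

Our statements concern the one-fermion-loop energy, that is, the leading order in $1/N_f$ at fixed $\lambda$ and $n$. The minimization is over static backgrounds $A_y(x)$, and gauge field fluctuations are not included. We have not evaluated the constants, and we do not expect the exponent $1/9$ to be optimal. Outside the ranges listed in (D), we have proved that the ground state consists of balls and possibly free fermions, but not that it is a single ball. The behavior of the radius on the unstable branch and the non-abelian case remain open.

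\begin{thebibliography}{99}
\bibitem{Hos} Y. Hosotani, Phys. Lett. B {\bf 126}, 309 (1983).
\bibitem{Shi} K. Shiraishi, Z. Phys. C {\bf 35}, 37 (1987), arXiv:1206.6211.
\bibitem{LH} C.-C. Lee and C.-L. Ho, arXiv:hep-th/0010162.
\bibitem{CS} Y. Cho and K. Shiraishi, arXiv:hep-ph/0412070.
\bibitem{FL} R. Friedberg and T. D. Lee, Phys. Rev. D {\bf 15}, 1694 (1977).
\bibitem{Xie} K.-P. Xie, arXiv:2405.01227.
\bibitem{DG} L. Del Grosso, G. Franciolini, P. Pani and A. Urbano, arXiv:2301.08709.
\bibitem{DHN} R. F. Dashen, B. Hasslacher and A. Neveu, Phys. Rev. D {\bf 12}, 2443 (1975).
\bibitem{BN} J. A. Bagger and S. G. Naculich, Phys. Rev. Lett. {\bf 67}, 2252 (1991).
\bibitem{FGJW} E. Farhi, N. Graham, R. L. Jaffe and H. Weigel, arXiv:hep-th/0112217.
\bibitem{LT} L. Le Treust, arXiv:1207.1017.
\bibitem{LL} J. Lampart and M. Lewin, arXiv:1506.00895.
\bibitem{GLS} P. Gravejat, M. Lewin and \'E. S\'er\'e, arXiv:1602.04047.
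\bibitem{Sim1} B. Simon, {\it Trace Ideals and Their Applications} (Cambridge University Press, 1979), Theorem 4.1.
\bibitem{ARW} R. Alkofer, H. Reinhardt and H. Weigel, Phys. Rep. {\bf 265}, 139 (1996).
\bibitem{Sim2} B. Simon, {\it Functional Integration and Quantum Physics} (Academic Press, 1979).
\bibitem{EFS} L. Erd\H{o}s, S. Fournais and J. P. Solovej, arXiv:1105.0506.
\bibitem{LS} E. H. Lieb and R. Seiringer, {\it The Stability of Matter in Quantum Mechanics} (Cambridge University Press, 2010), Chap. 4.
\bibitem{Lio} P.-L. Lions, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 1}, 109 and 223 (1984).
\bibitem{Wei} M. I. Weinstein, Commun. Math. Phys. {\bf 87}, 567 (1983).
\end{thebibliography}
\end{document}
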